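\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\pa{\partial}
\def\rb{\widetilde{\rho}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\Dom{\mathcal{D}}
\def\eps{\varepsilon}

\allowdisplaybreaks
\begin{document}

\title[Sharp thresholds for nonlocal ARZ models]{Sharp critical thresholds for the Aw-Rascle-Zhang model with nonlocal look-ahead interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{76A30, 35L65, 35B65, 35B44.}
\keywords{nonlocal conservation law, traffic flow, critical threshold, global regularity, shock formation}

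\begin{abstract}
We determine exactly which smooth initial data of finite mass generate global smooth solutions of the nonlocal Aw-Rascle-Zhang model of Hamori and Tan with uniform look-ahead weight. If the flux is concave, the solution is global if and only if the initial velocity is non-decreasing. For a general flux there is a second threshold, which we compute. We impose no sign or vacuum condition on the deviation from equilibrium, and the density may exceed the inflection point of the flux.

We then treat non-uniform weights. We construct global smooth solutions for every weight, and show that the velocity criterion is exact only for constant ones. For integrable weights, every nonzero equilibrium datum of finite mass leads to blowup. This disproves a conjecture of Hamori and Tan on the first-order model with finite look-ahead distance.

The main arguments rest on two Lagrangian quantities: the mass ahead of a vehicle, and its acceleration.
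\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Traffic flow models with look-ahead interactions}
A macroscopic traffic model describes a road through the density $\rho$ and the velocity $u$ of its vehicles. In the first-order model of Lighthill, Whitham and Richards \cite{LW,Ri}, the velocity is a decreasing function $U(\rho)$, and the flux is $f(\rho)=\rho U(\rho)$. A standard family of examples is
\begin{equation}\label{eq:pipes}
U(\rho)=(1-\rho)^J,\qquad J\geq1.
\end{equation}
Its flux is concave for $J=1$. For $J>1$ it is \emph{concave-convex}, meaning that
\begin{equation}\label{eq:cc}
f''(\rho)<0\ \text{ for }\rho<\rho_c,\qquad f''(\rho)>0\ \text{ for }\rho>\rho_c,
\end{equation}
with $\rho_c=\frac2{J+1}$. In the second-order model of Aw and Rascle \cite{AR} and Zhang \cite{Zh}, known as the ARZ model, each vehicle carries its own deviation $\psi$ from the equilibrium velocity.

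Sopasakis and Katsoulakis \cite{SK} modeled the reaction of drivers to the traffic ahead by an Arrhenius-type slowdown factor. Hamori and Tan \cite{HT} inserted this factor in the ARZ model and arrived at the system studied here:
\begin{equation}\label{eq:main}
\begin{cases}
\pa_t\rho+\pa_x(\rho u)=0,\\
\pa_t\psi+u\pa_x\psi=0,\\
u=\psi+U(\rho)e^{-\rb},\qquad \rb(t,x)=\displaystyle\int_0^\infty w(z)\rho(t,x+z)\,dz.
\end{cases}
\end{equation}
The weight $w$ is non-negative and non-increasing. The choice $w\equiv0$ gives the ARZ model. Equilibrium data, for which $\psi\equiv0$, give the first-order nonlocal model
\begin{equation}\label{eq:first}
\pa_t\rho+\pa_x\big(f(\rho)e^{-\rb}\big)=0.
\end{equation}

\subsection{Known critical thresholds}
For \eqref{eq:first} with the uniform weight $w\equiv1$, the data that lead to global smooth solutions are known exactly. Lee and Tan \cite{LT} found them for $U(\rho)=1-\rho$, and Hamori and Tan \cite{HT1} for concave and concave-convex fluxes. The condition is $\gamma(\rho_0)<\rho_0'\leq\sigma(\rho_0)$, where $\sigma$ and $\gamma$ are two special trajectories in the phase plane of $(\rho,\pa_x\rho)$, and the lower bound is present only where $\rho_0>\rho_c$.

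For the system \eqref{eq:main} with $w\equiv1$, only a sufficient condition has been available. By \cite[Theorem 2.4]{HT}, the solution is global if
\begin{equation}\label{eq:mono}
\psi_0'\geq0,
\end{equation}
and if in addition
\begin{equation}\label{eq:HT}
F_0:=\frac{\psi_0'}{\rho_0}\in L^\infty,\qquad \frac{F_0'}{\rho_0}\in L^\infty,\qquad \rho_0\leq\rho_c,\qquad \rho_0'\leq\eta(\rho_0).
\end{equation}
The function $\eta\leq\sigma$ comes from a comparison argument and may reach $-\infty$. No converse is given in \cite{HT}, and densities above $\rho_c$ are left as an open problem in \cite[Remark 2.3]{HT}.

We know of no earlier global regularity theorem for finite-mass solutions of \eqref{eq:main} or \eqref{eq:first} with a non-constant weight. The most studied such weights are
\begin{equation}\label{eq:finite}
w(z)=\mathbf 1_{[0,L)}(z)\qquad\text{and}\qquad w(z)=(1-z/L)_+,
\end{equation}
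up to normalization; see \cite{SK,KP}. Sufficient conditions for shock formation in \eqref{eq:first} with such weights were found by Li and Li \cite{LiLi} and by Lee and Liu \cite{LL}. The conditions of \cite{LL}, which ask for a large initial slope, were recently weakened by Chen, Luo and Yin \cite{CLY}. In the other direction, it was conjectured in the introduction of \cite{HT1} that \eqref{eq:first} has nontrivial subcritical data for general look-ahead weights, and for \eqref{eq:finite} in particular.

\subsection{Sharp thresholds for the second-order model}
Our main result is a necessary and sufficient condition for global regularity of \eqref{eq:main} with a constant weight. It uses none of the hypotheses \eqref{eq:mono}--\eqref{eq:HT}, and no assumption on the convexity of $f$. For a concave flux the condition is simply
\[u_0'\geq0.\]
In particular, the curve $\sigma$ of \cite{LT,HT1} is the locus $\pa_xu=0$.

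When $w$ is constant, each vehicle keeps its value of $\rb$ as well as its value of $\psi$. The system then behaves like a generalized ARZ model (compare \cite{FHS}) with two Lagrangian markers, and the acceleration of the vehicles solves a Riccati equation without lower-order terms. The use of such equations goes back to Lax \cite{Lax}. For the local ARZ model with concave flux and density bounded away from zero, Deng, Peng, Wang and Zhang \cite{DPWZ} used the same quantity to show that $u_0'\geq0$ characterizes global regularity. We must also handle vacuum and changes of convexity. To do so we parametrize each characteristic by the vehicles it meets, which expresses the Riccati coefficient through the initial data.

We also examine the hypothesis on the weight. We obtain classes of global smooth solutions for convex weights, and for arbitrary weights when $\psi_0$ is sufficiently increasing. Some growth of $\psi_0$ is indispensable in general: if $w$ is integrable, every nonzero smooth solution of \eqref{eq:first} with finite mass blows up. The conjecture of \cite{HT1} is therefore false.

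\subsection{Outline of the paper}
Section \ref{sec:results} contains the statements. Section \ref{sec:lwp} collects the local theory and the basic identities. The sharp threshold is proved in Section \ref{sec:sharp}, and general weights are treated in Section \ref{sec:general}. The construction of local solutions is in the Appendix.

\subsection*{Notation}
For $k>\frac32$, let $Z^k$ be the space of bounded functions $g$ on $\R$ with $g'\in H^{k-1}(\R)$, normed by $\|g\|_{L^\infty}+\|g\|_{\dot H^1}+\|g\|_{\dot H^k}$. A subscript $0$ marks initial values, and $m=\int_\R\rho_0\,dx$. We abbreviate
\[
\theta=U(\rho)e^{-\rb},\qquad c=-\rho U'(\rho)e^{-\rb},\qquad \lambda=u-c,\qquad Q(t,x)=\int_x^\infty\rho(t,y)\,dy,
\]
and $v=\pa_xu$, $p=\pa_x\psi$, $d=\pa_x\rho$. The flow $Y(t,a)$ of $u$ gives the \emph{vehicle paths}, and the flow $X(t,x)$ of $\lambda$ gives the \emph{characteristics}. The derivatives along them are
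\[
Dg=\pa_tg+u\pa_xg,\qquad \dot g=\pa_tg+\lambda\pa_xg=Dg-c\,\pa_xg.
\]
For a finite measure $\mu$ on $(0,\infty)$ we write $(\mu\star g)(x)=\int g(x+z)\,d\mu(z)$. Constants denoted by $C$ may differ from one occurrence to the next.

\section{Statement of Main Results}\label{sec:results}

Fix $k>\frac32$ and $\rho_M\in(0,1]$. The following assumptions are in force throughout.
\begin{enumerate}[label=(H\arabic*),ref=H\arabic*]
\item\label{H1} $U\in C^{\lceil k\rceil+1}([0,\rho_M])$, with $U(0)=1$, $U\geq0$ and $U'<0$ on $[0,\rho_M]$.\smallskip
\item\label{H2} $w:[0,\infty)\to[0,\infty)$ is non-increasing. We take it right-continuous.\smallskip
\item\label{H3} $\rho_0\in L^1\cap Z^k$, $0\leq\rho_0\leq\rho_M$, and $u_0\in Z^k$.
\end{enumerate}
All three follow from the assumptions of \cite{HT}. As there, \eqref{eq:pipes} is admissible with $\rho_M=1$ if $J=1$, and with any $\rho_M<1$ if $J>1$.

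Without \eqref{eq:mono}, the density might leave $[0,\rho_M]$. We therefore fix an extension of $U$ to $\R$ that has the same regularity, satisfies $U'<0$, and is affine near $\pm\infty$. Our threshold conditions do not involve the extension, and all the global solutions obtained below satisfy $0\leq\rho\leq\sup\rho_0$.

A \emph{smooth solution} on $[0,T)$ is a solution of \eqref{eq:main} with $\rho,u,\psi\in C([0,T);Z^k)$ and $\rho\in C([0,T);L^1)$. By Proposition \ref{prop:lwp} there is a unique maximal one. We denote its lifespan by $T_*\in(0,\infty]$.

We first define the second threshold. Suppose that $w$ is constant and $u_0'\geq0$. For $y\leq x$, let $R=R(x,y)$ be the solution of
\begin{equation}\label{eq:R}
\psi_0(y)+U(R)e^{-\rb_0(y)}=u_0(x).
\end{equation}
This is the density at which the vehicle starting from $y$ has speed $u_0(x)$. Since $U$ is decreasing,
\begin{equation}\label{eq:Rbound}
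R(x,x)=\rho_0(x),\qquad R(x,y)\leq\rho_0(y).
\end{equation}
On the set $\Dom=\{(x,a): a\leq x,\ R(x,y)>0\text{ for all }y\in[a,x]\}$ we define
\begin{align*}
\tau(x,a)&=\int_a^x\frac{e^{\rb_0(y)}}{R^2|U'(R)|}\,\rho_0(y)\,dy,\\
I(x,a)&=\rho_0(x)|U'(\rho_0(x))|e^{-\rb_0(x)}\int_a^x\frac{f''(R)\,e^{2\rb_0(y)}}{R^3|U'(R)|^3}\,\rho_0(y)\,dy.
\end{align*}
Finally, set $\Gamma(x)=0$ if $\rho_0(x)=0$, and otherwise
\begin{equation}\label{eq:Gamma}
\Gamma(x)=\max\{I(x,a):(x,a)\in\Dom\}\in[0,\infty).
\end{equation}
The maximum exists by Lemma \ref{lem:max}.

\begin{theorem}[Sharp critical threshold]\label{thm:main}
Let $w$ be constant. The smooth solution of \eqref{eq:main} is global if and only if
\begin{equation}\label{eq:threshold}
u_0'(x)\geq0\quad\text{and}\quad\Gamma(x)u_0'(x)<1,\qquad\forall~x\in\R.
\end{equation}
More precisely, exactly one of the following occurs.
\begin{enumerate}[label=\textup{(\roman*)}]
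\item There are $x_1<x_2$ with $\Delta:=u_0(x_1)-u_0(x_2)>0$. Then
\[T_*\leq\frac{2(x_2-x_1)}{\Delta}+\frac{m\|U'\|_{L^\infty}}{\Delta^2}.\]
\item $u_0'\geq0$ everywhere, and $\Gamma u_0'\geq1$ somewhere. Then
\[T_*=\min\big\{\tau(x,a):(x,a)\in\Dom,\ u_0'(x)I(x,a)\geq1\big\}<\infty.\]
Along some characteristic, $\pa_xu\to+\infty$ and $\pa_x\rho\to-\infty$ as $t\to T_*$.
\item Condition \eqref{eq:threshold} holds. Then $T_*=\infty$, and $\pa_xu\geq0$ for all time.
\end{enumerate}
\end{theorem}

To compare this with earlier work, take $w\equiv1$ and put
\begin{equation}\label{eq:sigma}
\sigma(\rho)=\frac{\rho U(\rho)}{|U'(\rho)|},\qquad \widehat d_0=\rho_0'-\frac{e^{\rb_0}}{|U'(\rho_0)|}\,\psi_0'.
\end{equation}
When $f$ satisfies \eqref{eq:cc}, put $\gamma(\rho)=-\infty$ for $\rho\leq\rho_c$, and
\begin{equation}\label{eq:gamma}
\gamma(\rho)=\sigma(\rho)-\frac{U(\rho)^2}{\rho U'(\rho)^2}\left(\int_{\rho_c}^\rho\frac{f''(r)U(r)}{r^3U'(r)^2}\,dr\right)^{-1},\qquad\rho>\rho_c.
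\end{equation}

\begin{corollary}[Thresholds in the phase plane]\label{cor:phase}
Let $w\equiv1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose $f''\leq0$ on $[0,\sup\rho_0]$. Then
\[T_*=\infty\quad\Longleftrightarrow\quad u_0'\geq0\text{ on }\R\quad\Longleftrightarrow\quad\widehat d_0\leq\sigma(\rho_0)\text{ on }\R.\]
If these conditions fail and $\psi_0'\geq0$, then $\pa_x\rho$ is unbounded from above on $[0,T_*)\times\R$.
\item Suppose that $f$ satisfies \eqref{eq:cc} on $[0,\rho_M]$, that $U(\rho_M)>0$, and that $\psi_0'\geq0$. Then $T_*=\infty$ provided that
\[\gamma(\rho_0)<\widehat d_0\leq\sigma(\rho_0)\quad\text{on }\R.\]
The upper inequality is always necessary. The lower one is necessary when $\psi_0$ is constant.
\end{enumerate}
\end{corollary}

\begin{remark}
Substitution shows that the function $\sigma$ in \eqref{eq:sigma} solves
\[\rho f\sigma'=f''\sigma^2+(2\rho f'+f)\sigma+\rho^2f,\qquad\sigma(0)=0,\qquad\sigma'(0)=-\frac{2f'(0)}{f''(0)}.\]
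It is thus the threshold of \cite{LT,HT1,HT}. Under \eqref{eq:mono}--\eqref{eq:HT} we have $\widehat d_0\leq\rho_0'\leq\eta(\rho_0)\leq\sigma(\rho_0)$, so part (a) contains the global regularity theorem of \cite{HT}. The inclusion is strict. The true threshold lies above $\sigma$ wherever $\psi_0'>0$, and it does not depend on $\psi_0''$. Moreover, \eqref{eq:HT} forces $\rho_0'\leq C\rho_0$ and so excludes every nonzero compactly supported density, while part (a) admits any density together with any non-decreasing velocity.

For \eqref{eq:pipes}, the integral in \eqref{eq:gamma} equals $J^{-1}(\rho^{-1}-\rho_c^{-1})^2$. This gives
\[\sigma(\rho)=\frac{\rho(1-\rho)}J,\qquad\gamma(\rho)=\frac{\rho^2(1-\rho)\big(\rho-\frac{4J}{(J+1)^2}\big)}{J(\rho-\rho_c)^2},\]
in agreement with the formulas found in \cite{HT1} for the first-order model.
\end{remark}

We turn to non-constant weights. For convex ones, a non-decreasing velocity still gives a global solution, provided that $\psi_0'$ obeys an explicit upper bound.

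\begin{theorem}[Global regularity for convex weights]\label{thm:convex}
Let $w$ be Lipschitz, and suppose that $e^{\kappa z}|w'(z)|$ is non-increasing for some $\kappa\geq0$. Assume that $f''\leq0$ on $[0,\sup\rho_0]$, and that
\begin{equation}\label{eq:convex}
u_0'\geq0,\qquad\psi_0'\leq\kappa\,U(\rho_0)e^{-\rb_0}.
\end{equation}
Then $T_*=\infty$, and both inequalities hold for all time.
\end{theorem}

\begin{remark}
The theorem applies to $w(z)=e^{-\kappa z}$, and with $\kappa=0$ to every convex Lipschitz weight. If such a weight has $w(\infty)>0$, we obtain nonzero global smooth solutions of the first-order model \eqref{eq:first}. Indeed, let $\mu=-w'$, choose $\beta$ with $w(0)-w(\infty)<\beta<w(0)$, and set
\[\rho_0=\eps\sum_{n\geq0}\beta^{-n}(\mu\,\star)^nh,\qquad h(x)=\operatorname{sech}(\delta x),\qquad\psi_0\equiv0.\]
Then $\mu\star\rho_0\leq\beta\rho_0$ and $|\rho_0'|\leq\delta\rho_0$. For small $\eps$ and $\delta$, the flux is concave on the range of $\rho_0$, and \eqref{eq:rb}--\eqref{eq:v} below give $u_0'\geq\theta_0\rho_0(w(0)-\beta-C\delta)>0$.
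\end{remark}

The next result places no further restriction on the weight or on the flux.

\begin{theorem}[Global regularity for arbitrary weights]\label{thm:any}
Let $k>\frac52$ and $K\geq1$. There is $\eps>0$, depending only on $K$, $U$ and $w(0)$, with the following property. Suppose that $\psi_0'\geq0$, and that $\rho_0$ is supported in a compact interval $\Omega$ on which
\begin{equation}\label{eq:any}
0<\max_\Omega\psi_0'\leq K\min_\Omega\psi_0',\qquad\frac{\rho_0+|\rho_0'|}{\psi_0'}+\left|\Big(\frac{\rho_0}{\psi_0'}\Big)'\right|\leq\eps.
\end{equation}
Then $T_*=\infty$, and $\|\rho(t)\|_{W^{1,\infty}}\leq C/t$.

Consequently, for every non-constant weight there is a global smooth solution with $u_0'<0$ at some point.
\end{theorem}

The last assertion shows that Theorem \ref{thm:main} extends to no other weight. Condition \eqref{eq:any} holds for a fixed $\psi_0$ with $\psi_0'>0$ on $\Omega$ once $\rho_0$ is small in $C^1$. It also holds for any fixed $\rho_0$ once $\psi_0$ is affine on $\Omega$ with a large slope. Our final theorem shows that smallness of $\rho_0$ cannot replace the growth of $\psi_0$.

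\begin{theorem}[Finite-time blowup for integrable weights]\label{thm:blowup}
Let $w\in L^1(0,\infty)$ and $\psi_0'\geq0$. Suppose that $\psi_0$ is constant on $(-\infty,x_0]$ for some $x_0$ with $\rho_0(x_0)>0$. Then $T_*<\infty$, and $\pa_x\rho$ is unbounded on $[0,T_*)\times\R$.

In particular, if $w$ is integrable, the only datum $\rho_0$ as in \eqref{H3} for which \eqref{eq:first} has a global smooth solution is $\rho_0\equiv0$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:blowup} covers both weights in \eqref{eq:finite}. For data of finite mass, the slope conditions of \cite{LL,CLY} can therefore be dropped. The results of \cite{CLY} also apply to $H^2$ data of infinite mass, which we do not treat.

We do not obtain an exact threshold for non-constant weights. We also leave open whether \eqref{eq:first} has nonzero global smooth solutions when $w$ tends to zero but is not integrable.
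\end{remark}

\section{Local well-posedness and a priori bounds}\label{sec:lwp}

The local theory in \cite[Theorem 2.1]{HT} assumes \eqref{eq:mono}. We need the following variant, whose proof is in the Appendix.

\begin{proposition}\label{prop:lwp}
Under \eqref{H1}--\eqref{H3}, the system \eqref{eq:main} has a unique maximal smooth solution. It satisfies $\rho\geq0$ and $\int_\R\rho\,dx=m$. If $T_*<\infty$, then $\pa_xu$ is unbounded on $[0,T_*)\times\R$.
\end{proposition}

\subsection{Dynamics along the two families of paths}
Let $\mu=-w'$ be the non-negative measure on $(0,\infty)$ defined by $\mu((0,z])=w(0)-w(z)$. Its total mass is $w(0)-w(\infty)$. Fubini's theorem gives
\begin{equation}\label{eq:rb}
\rb=w(0)Q-\mu\star Q,\qquad\pa_x\rb=\mu\star\rho-w(0)\rho.
\end{equation}
We have $0\leq\rb\leq mw(0)$ and $|\pa_x\rb|\leq w(0)\|\rho\|_{L^\infty}$. The third equation of \eqref{eq:main} gives
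\begin{equation}\label{eq:v}
v=p+U'(\rho)e^{-\rb}d-\theta\,\pa_x\rb.
\end{equation}
Introduce
\[\A=\mu\star(\rho u)-u\,(\mu\star\rho)=\int\rho(x+z)\big(u(x+z)-u(x)\big)\,d\mu(z).\]
Since $\pa_tQ=\rho u$, we find along the vehicle paths that
\begin{equation}\label{eq:D}
D\rho=-v\rho,\qquad DQ=0,\qquad D\rb=-\A,\qquad Du=D\theta=cv+\theta\A.
\end{equation}
Along the characteristics this becomes
\begin{equation}\label{eq:dot}
\dot Q=c\rho,\qquad\dot u=\theta\A,\qquad\dot\rho=-\rho p+\rho\theta\,\pa_x\rb.
\end{equation}
The last two identities appear in \cite[Section 3.1]{HT}. Differentiating the equations for $\psi$ and $u$ gives
\begin{equation}\label{eq:deriv}
Dp=-vp,\qquad\dot v=-v\,\pa_x\lambda+\pa_x(\theta\A).
\end{equation}
No second derivatives are needed for \eqref{eq:deriv}. For example, one differentiates
\[u(t,X(t,x))=u_0(x)+\int_0^t(\theta\A)(s,X(s,x))\,ds\]
in $x$ and uses $\pa_xX=\exp\int_0^t\pa_x\lambda\,ds$. Finally, $\lambda=\psi+f'(\rho)e^{-\rb}$. As long as $0\leq\rho\leq\rho_M$, \eqref{eq:v} therefore gives
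\begin{equation}\label{eq:lambda}
\pa_x\lambda=p+e^{-\rb}\big(f''(\rho)d-f'(\rho)\pa_x\rb\big)=\frac{f''(\rho)}{U'(\rho)}\,v+O(1+|p|).
\end{equation}

\subsection{Bounds for non-decreasing $\psi_0$}
We will use twice the elementary implication
\begin{equation}\label{eq:product}
|\alpha|,|\beta|\leq M\ \text{ and }\ \alpha,\beta\geq-N\quad\Longrightarrow\quad\alpha\beta\geq-MN\qquad(N\geq0).
\end{equation}
Part (a) of the next lemma and the first half of part (b) are from \cite[Section 3]{HT}. We include their short proofs.

\begin{lemma}\label{lem:mono}
Suppose $\psi_0'\geq0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item On $[0,T_*)$ we have $p\geq0$ and $0\leq\rho\leq\sup\rho_0$.
\item If $T_*<\infty$, then $\pa_x\rho$ is unbounded on $[0,T_*)\times\R$. If also $f''\leq0$ on $[0,\sup\rho_0]$, then $\pa_x\rho$ is unbounded from above.
\item On $[0,T_*)$ we have $\|\rho(t)\|_{L^\infty}\leq C(1+t)^{-1/2}$, with $C=C(m,U,w(0))$.
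\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sign of $p$ is preserved by \eqref{eq:deriv}. Work on $[0,T]$ with $T<T_*$, and let $N(t)=\|(\rho(t)-\sup\rho_0)_+\|_{L^\infty}$. Wherever $\rho>\sup\rho_0$, we have $\theta\geq-CN$ and $-\pa_x\rb\geq-w(0)N$. At such points \eqref{eq:dot} and \eqref{eq:product} give $\dot\rho\leq CN$. Hence $N(t)\leq C\int_0^tN\,ds$, and $N\equiv0$.

(b) Suppose that $T_*<\infty$ and that $d$ is bounded from above. Then $v\geq-C$ by \eqref{eq:v}, so $p$ is bounded by \eqref{eq:deriv}. If $d$ is also bounded from below, then $v$ is bounded, which contradicts Proposition \ref{prop:lwp}. Suppose instead that $f''\leq0$ on $[0,\sup\rho_0]$. By \eqref{eq:v} we have $|d|\leq C(1+|v|)$, and so $|\pa_x(\theta\A)|\leq C(1+\|v\|_{L^\infty})$. Then \eqref{eq:deriv} and \eqref{eq:lambda} give $\dot v\leq C(1+\|v\|_{L^\infty})$. By Gr\"onwall's inequality $v$ is again bounded, a contradiction.

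(c) We have
\begin{equation}\label{eq:cstar}
c\geq c_*\rho,\qquad c_*:=e^{-mw(0)}\min_{[0,\rho_M]}|U'|>0.
\end{equation}
Choose $M>1$ with $c_*M^2>\frac12$, and let $B=M(1+Q)(1+t)^{-1/2}$. We claim that $\rho<B$. This holds at $t=0$, and $\rho\to0$ as $|x|\to\infty$, locally uniformly in time. If the claim fails, there is thus a first time at which $\rho=B$ at some point $x$, and there $\dot\rho\geq\dot B$.

Since $B$ is non-increasing in space, $\rho(x+z)\leq\rho(x)$ for all $z>0$ at that time. Hence $\pa_x\rb\leq0$ and $\dot\rho\leq0$ at the contact point. On the other hand, $\rho=B\geq M(1+t)^{-1/2}$ there, so
\[\dot B=-\frac{B}{2(1+t)}+\frac{Mc\rho}{\sqrt{1+t}}\geq\frac{B}{1+t}\Big(c_*M^2-\frac12\Big)>0.\]
This contradiction proves the claim, and (c) follows from $Q\leq m$.
\end{proof}

\section{The sharp critical threshold}\label{sec:sharp}

In this section $w$ is constant. Then $\mu=0$ and $\A=0$, so that
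\begin{equation}\label{eq:invariants}
\dot u=0,\qquad D\psi=D\rb=0.
\end{equation}

\subsection{Necessity of a monotone velocity}
A characteristic moves backward through the vehicles, and there is only a finite mass of them. This forces its speed to be close to $u$ on average.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
By \eqref{eq:dot}, $c^2\leq\|U'\|_{L^\infty}c\rho=\|U'\|_{L^\infty}\dot Q$. Since $0\leq Q\leq m$, along every characteristic we have $\int_0^tc^2\,ds\leq M:=m\|U'\|_{L^\infty}$. The speed of the characteristic from $x$ is $u_0(x)-c$, so the Cauchy-Schwarz inequality gives
\[x+tu_0(x)-\sqrt{Mt}\leq X(t,x)\leq x+tu_0(x).\]
The characteristics from $x_1$ and $x_2$ carry different values of $u$ and cannot meet. For $t<T_*$ it follows that
\[t\Delta<x_2-x_1+\sqrt{Mt}\leq x_2-x_1+\frac{t\Delta}2+\frac M{2\Delta}.\]
This is the asserted bound.
\end{proof}

The argument needs only that $U'$ is continuous, bounded and non-positive on the range of $\rho$. It therefore applies equally to smooth solutions with $0\leq\rho\leq1$ for the unmodified function \eqref{eq:pipes}, so the breakdown is not caused by our extension of $U$.

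\subsection{An exact formula for the acceleration}
From now on we assume $u_0'\geq0$. Since $u(t,X(t,x))=u_0(x)$ and $X(t,\cdot)$ is an increasing bijection, $v\geq0$. By \eqref{eq:D} and \eqref{eq:deriv}, both $\rho$ and $|p|$ are then non-increasing along vehicle paths. Together with \eqref{eq:dot}, this gives on $[0,T_*)$
\begin{equation}\label{eq:bounds}
v\geq0,\qquad0\leq\rho\leq\sup\rho_0,\qquad|p|\leq\|\psi_0'\|_{L^\infty},\qquad|\dot\rho|\leq C_1\rho,
\end{equation}
where $C_1=\|\psi_0'\|_{L^\infty}+w(0)$. As $f''(0)=2U'(0)<0$, we may fix $\delta>0$ such that $f''<0$ on $[0,\delta]$.

\begin{lemma}\label{lem:max}
If $\rho_0(x)>0$, the maximum in \eqref{eq:Gamma} exists and is non-negative.
\end{lemma}

\begin{proof}
The values of $a$ with $(x,a)\in\Dom$ form an interval $(a_*,x]$. We have $R(x,y)\to0$ as $y\downarrow a_*$. This follows from continuity if $a_*$ is finite, and from \eqref{eq:Rbound} if $a_*=-\infty$. The integrand in $I$ is therefore negative near $a_*$, so $I(x,\cdot)$ is increasing there. Being continuous, it attains its supremum on $(a_*,x]$. Finally, $I(x,x)=0$.
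\end{proof}

By \eqref{eq:D}, the acceleration of a vehicle is $cv$. The next lemma computes it from the initial data.

\begin{lemma}\label{lem:formula}
Let $\rho_0(x)>0$. For $t<T_*$ define $a(t)$ by $Y(t,a(t))=X(t,x)$. Then $a$ is strictly decreasing, $(x,a(t))\in\Dom$, and
\begin{gather}
\rho(t,X(t,x))=R(x,a(t)),\qquad t=\tau(x,a(t)),\label{eq:label}\\
(cv)(t,X(t,x))\,\big[1-u_0'(x)I(x,a(t))\big]=c_0(x)u_0'(x).\label{eq:formula}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:bounds}, $\rho>0$ along the characteristic. By \eqref{eq:invariants}, on it we have $u=u_0(x)$, $\psi=\psi_0(a(t))$ and $\rb=\rb_0(a(t))$. Comparison with \eqref{eq:R} gives $\rho=R(x,a(t))$.

Differentiating the definition of $a(t)$ gives $\pa_aY\cdot a'(t)=-c$. Conservation of mass reads $\rho\,\pa_aY=\rho_0(a)$. Hence $\rho_0(a)>0$ and
\begin{equation}\label{eq:aprime}
a'(t)=-\frac{c\rho}{\rho_0(a)}=-\frac{R^2|U'(R)|e^{-\rb_0(a)}}{\rho_0(a)}<0.
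\end{equation}
It follows that $(x,a(t))\in\Dom$, and separation of variables completes \eqref{eq:label}.

Next, \eqref{eq:deriv} gives $\dot v=-v^2+v\,\pa_xc$, while $\dot c=Dc-c\,\pa_xc$. The terms with $\pa_xc$ cancel in the derivative of the product $cv$. Moreover, $Dc=\rho(\rho U')'e^{-\rb}v$ by \eqref{eq:D}. Therefore
\[
\frac{d}{dt}(cv)=v\,Dc-cv^2=\rho f''(\rho)e^{-\rb}v^2=\beta(t)\,(cv)^2,\qquad\beta:=\frac{f''(\rho)e^{\rb}}{\rho U'(\rho)^2},
\]
along the characteristic. Solving this equation gives
\[(cv)(t,X(t,x))\Big[1-c_0(x)u_0'(x)\int_0^t\beta(s)\,ds\Big]=c_0(x)u_0'(x).\]
The substitution $y=a(s)$ and \eqref{eq:aprime} show that $c_0(x)\int_0^t\beta\,ds=I(x,a(t))$.
\end{proof}

\subsection{Global behavior of solutions}
Formula \eqref{eq:formula} describes a single characteristic. Since \eqref{eq:threshold} is not assumed to hold uniformly in $x$, we need a compactness argument to control all of them at once.

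\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)} and \textup{(iii)}]
Let
\[\mathcal S=\{(x,a)\in\Dom:u_0'(x)I(x,a)\geq1\}.\]
By Lemma \ref{lem:max}, $\mathcal S$ is empty exactly when $\Gamma u_0'<1$ on $\R$.

\emph{Step 1: if $(x,a)\in\mathcal S$, then $T_*\leq\tau(x,a)$.} Otherwise we may apply Lemma \ref{lem:formula} at $t=\tau(x,a)$. Since $\tau(x,\cdot)$ is strictly decreasing, $a(t)=a$. The left side of \eqref{eq:formula} is then non-positive, while the right side is positive.

\emph{Step 2: if $T_*<\infty$, there is $(x,a)\in\Dom$ with $u_0'(x)I(x,a)=1$ and $\tau(x,a)\leq T_*$.} By Proposition \ref{prop:lwp}, there are $t_n<T_*$ and $x_n\in\R$ with $v(t_n,X(t_n,x_n))\to\infty$. On a characteristic along which $\rho\leq\delta$ for all $t<T_*$, \eqref{eq:deriv}, \eqref{eq:lambda} and \eqref{eq:bounds} give $\dot v\leq Cv$, and hence $v\leq e^{CT_*}\|u_0'\|_{L^\infty}$. For large $n$, the density must therefore exceed $\delta$ somewhere on the characteristic from $x_n$. By \eqref{eq:bounds}, it is at least $\delta':=\delta e^{-C_1T_*}$ on all of that characteristic.

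Let $a_n$ be the value of $a(t_n)$ for the characteristic from $x_n$. By \eqref{eq:label} and \eqref{eq:Rbound},
\[\rho_0(y)\geq R(x_n,y)\geq\delta',\qquad\forall~y\in[a_n,x_n].\]
As $\rho_0$ vanishes at infinity, a subsequence of $(x_n,a_n)$ converges to some $(x,a)$. By continuity, $R(x,\cdot)\geq\delta'$ on $[a,x]$, so $(x,a)\in\Dom$. The integrands in $\tau$ and $I$ stay bounded along the sequence. Thus $I(x_n,a_n)\to I(x,a)$ and $\tau(x,a)=\lim t_n\leq T_*$. Finally, $c$ is bounded below on these characteristics, so $cv\to\infty$ along the sequence. Now \eqref{eq:formula} forces $u_0'(x)I(x,a)=1$.

\emph{Conclusion.} If $\mathcal S$ is empty, Step 2 gives $T_*=\infty$, which proves (iii). If not, Step 1 gives $T_*\leq\inf_{\mathcal S}\tau<\infty$, and the pair $(x,a)$ from Step 2 satisfies $\tau(x,a)=T_*$. Along the characteristic from this $x$ we have $a(t)\to a$ as $t\to T_*$. Hence $v\to+\infty$ by \eqref{eq:formula}, and $d\to-\infty$ by \eqref{eq:v} and \eqref{eq:bounds}. This proves (ii).
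\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:phase}]
For $w\equiv1$, identity \eqref{eq:v} reads
\begin{equation}\label{eq:u0}
u_0'=|U'(\rho_0)|e^{-\rb_0}\big(\sigma(\rho_0)-\widehat d_0\big).
\end{equation}
So $u_0'\geq0$ is equivalent to $\widehat d_0\leq\sigma(\rho_0)$. In case (a), if this holds then \eqref{eq:Rbound} gives $I\leq0$ and $\Gamma\equiv0$. Part (a) thus follows from Theorem \ref{thm:main} and Lemma \ref{lem:mono}(b).

For (b), assume $u_0'\geq0$ and fix $x$ with $\rho_0(x)>0$. On the interval $(a_*,x]$ from Lemma \ref{lem:max}, the relation \eqref{eq:R} and $\psi_0'\geq0$ give
\[
|U'(R)|\,\pa_yR=\psi_0'(y)e^{\rb_0(y)}+\rho_0(y)U(R)\geq\rho_0(y)U(R)>0
\]
and
\[
e^{\rb_0(y)}=\frac{U(R)}{u_0(x)-\psi_0(y)}\leq\frac{U(R)}{\theta_0(x)}.
\]
Thus $R(x,\cdot)$ increases from $0$ to $\rho_0(x)$. If $\rho_0(x)\leq\rho_c$, then $\Gamma(x)=0$. Otherwise the maximum in \eqref{eq:Gamma} is attained where $R(x,a)=\rho_c$, and the substitution $r=R(x,y)$ yields
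\[\Gamma(x)\leq\frac{c_0(x)}{\theta_0(x)^2}\int_{\rho_c}^{\rho_0(x)}\frac{f''(r)U(r)}{r^3U'(r)^2}\,dr.\]
By \eqref{eq:u0} and \eqref{eq:gamma}, this implies
\[\Gamma u_0'\leq\frac{\sigma(\rho_0)-\widehat d_0}{\sigma(\rho_0)-\gamma(\rho_0)}\quad\text{at }x.\]
Equality holds throughout when $\psi_0$ is constant. Theorem \ref{thm:main} now gives (b).
\end{proof}

\section{General look-ahead weights}\label{sec:general}

\subsection{Convex weights}
For a non-constant weight, $u$ is no longer conserved along characteristics. Convexity of $w$ gives a sign to the nonlocal term in the equation for $v$. The same hypothesis is used for total variation estimates in another nonlocal traffic model in \cite{CCMS}.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Write $d\mu=\phi\,dz$, where $\phi=|w'|$ is bounded, integrable and non-increasing. By hypothesis, the finite measure $\nu=-\phi'$ satisfies $\nu\geq\kappa\mu$. Moreover,
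\begin{equation}\label{eq:moments}
z\phi(z)\leq w(0),\qquad\int z\,d\nu(z)=\int_0^\infty\phi\,dz\leq w(0).
\end{equation}
Apply the differentiation formula in \eqref{eq:rb}, with $\phi$ in place of $w$, to $\rho u$ and to $\rho$. This gives
\[\pa_x\A=\B+\kappa\A-v\,(\mu\star\rho),\qquad\B:=\int\rho(x+z)\big(u(x+z)-u(x)\big)\,d(\nu-\kappa\mu)(z).\]
Set $g=\kappa\theta-p$. From \eqref{eq:D}, \eqref{eq:deriv} and $\pa_x\theta=v-p$, we obtain
\begin{equation}\label{eq:coop}
\begin{aligned}
\dot v&=\big(\A-\pa_x\lambda-\theta\,(\mu\star\rho)\big)v+\theta\B+g\A,\\
Dg&=-vg+\kappa(cv+\theta v+\theta\A),\\
D\theta&=\A\theta+cv.
\end{aligned}
\end{equation}

Fix $T<T_*$. All quantities on the right of \eqref{eq:coop} are bounded on $[0,T]\times\R$. Let $N(t)$ be the sum of the $L^\infty$ norms of the negative parts of $v$, $g$ and $\theta$. Then $N(0)=0$ by \eqref{eq:convex}. Since $u(x+z)-u(x)\geq-zN$, \eqref{eq:moments} gives
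\[\A\geq-mw(0)N,\qquad\B\geq-\|\rho\|_{L^\infty}w(0)N.\]
Also $c\geq0$. In each line of \eqref{eq:coop}, the first term on the right is a bounded multiple of the unknown, and the others are at least $-CN$ by \eqref{eq:product}. Integrating along the respective paths gives $N(t)\leq C\int_0^tN\,ds$. Hence $N\equiv0$, and \eqref{eq:convex} persists on $[0,T_*)$.

Since $v\geq0$, we have $\rho\leq\sup\rho_0$ and $|p|\leq\|\psi_0'\|_{L^\infty}$. Then $\theta$, $u=\psi+\theta$, $g$, $\A$ and $\B$ are bounded independently of $T$. As $f''/U'\geq0$, \eqref{eq:lambda} and \eqref{eq:coop} give $\dot v\leq C(1+v)$. Proposition \ref{prop:lwp} yields $T_*=\infty$.
\end{proof}

\subsection{Arbitrary weights}
Here the increase of $\psi$ spreads the vehicles out before a shock can form. This is the mechanism behind Grassin's global solutions of the Euler equations \cite{Gr}. We exploit it through the transported ratio $\rho/p$, the reciprocal of the quantity $F$ in \cite{HT}.

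\begin{proof}[Proof of Theorem \ref{thm:any}]
Since $k>\frac52$, the solution is $C^2$. By Lemma \ref{lem:mono}, $0\leq\rho\leq\rho_M$. The density is supported in $\Omega_t=Y(t,\Omega)$. At the endpoints of $\Omega_t$ we have $c=0$, so also $\Omega_t=X(t,\Omega)$. On $\Omega_t$ we have $p>0$, and we set $r=\rho/p$ and $s=d/p$. By \eqref{eq:D} and \eqref{eq:deriv},
\begin{equation}\label{eq:r}
Dr=0,\qquad D(\pa_xr)=-v\,\pa_xr,\qquad D(1/p)=v/p.
\end{equation}
Differentiate the last equation of \eqref{eq:dot}, and write $\dot p=-vp-c\,\pa_xp$. Using \eqref{eq:v}, \eqref{eq:lambda} and the identity $\rho\,\pa_xp=pd-p^2\pa_xr$, we find
\begin{equation}\label{eq:dp}
\begin{aligned}
\dot d&=-3pd+p^2\pa_xr+e^{-\rb}\Big(-f''d^2+2f'd\,\pa_x\rb+f\big(\pa_x^2\rb-(\pa_x\rb)^2\big)\Big),\\
\dot p&=-p^2+\theta p\,\pa_x\rb-U'e^{-\rb}p^2\pa_xr.
\end{aligned}
\end{equation}

In what follows $\eps<1$, and constants depend only on $K$, $U$ and $w(0)$. Suppose that
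\begin{equation}\label{eq:boot}
|s|\leq\sqrt\eps\quad\text{and}\quad|v-p|\leq p/2\qquad\text{on }\Omega_t,\quad0\leq t\leq T.
\end{equation}
Then \eqref{eq:r} and \eqref{eq:any} give $r\leq\eps$, $|\pa_xr|\leq\eps$ and $\frac12\leq D(1/p)\leq\frac32$. The last bound implies
\[\max_{\Omega_t}p\leq3K\min_{\Omega_t}p,\qquad\max_{\Omega_t}p\leq2/t.\]
Since $\rho$ and $d$ vanish outside $\Omega_t$, \eqref{eq:rb} shows that at every point of $\Omega_t$
\[|\pa_x\rb|\leq C\eps p,\qquad|\pa_x^2\rb|\leq C\sqrt\eps\,p,\qquad0\leq f(\rho)\leq\min\{1,\eps p\}.\]
Thus \eqref{eq:dp} reads $\dot d=-3pd+O(\eps p^2)$ and $\dot p=-p^2+O(\eps p^2)$, and so
\[\dot s=p\big(-2s+O(\eps)\big).\]
As $|s|\leq\eps$ initially, we get $|s|\leq C\eps$ on $[0,T]$. Then \eqref{eq:v} gives $|v-p|\leq C\eps p$.

For small $\eps$, these bounds improve \eqref{eq:boot} strictly. They also hold at $t=0$, by \eqref{eq:any} and \eqref{eq:v}. Since $\Omega_t$ is compact, continuity shows that they hold on all of $[0,T_*)$. On $\Omega_t$ we have $p\leq\min\{\max_\Omega\psi_0',2/t\}$. Hence $\pa_x\rho$ is bounded, Lemma \ref{lem:mono}(b) gives $T_*=\infty$, and the decay estimate follows.

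Now let $w$ be non-constant, and pick $z_0>0$ in the support of $\mu$. Choose a smooth $\psi_0'\geq0$, supported in $[-z_0/2,z_0/2]$ and positive on $\Omega=[-z_0/4,z_0/4]$. Choose a smooth $\rho_0\geq0$, supported in $\Omega$, with $\rho_0(0)>0$ and small enough for \eqref{eq:any}. The solution is global, and \eqref{eq:v} gives
\[u_0'(-z_0)=-e^{-\rb_0(-z_0)}(\mu\star\rho_0)(-z_0)<0.\qedhere\]
\end{proof}

\subsection{Finite-time blowup for integrable weights}
Because $\dot Q=c\rho$ and $Q\leq m$, the density is square integrable in time along each characteristic. We contradict this with a lower bound of order $t^{-1/2}$. The bound comes from a barrier that is linear in the mass variable $Q$.

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
We have $\rb\leq\|w\|_{L^1}\|\rho\|_{L^\infty}$. Lemma \ref{lem:mono} therefore provides a constant $C_2$ such that, on $[0,T_*)$,
\begin{equation}\label{eq:decay}
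0\leq\theta\leq1,\qquad c+\rb\leq C_2(1+t)^{-1/2}.
\end{equation}
Since $w(\infty)=0$, the measure $\mu$ has total mass $w(0)$, and \eqref{eq:rb} becomes
\begin{equation}\label{eq:diff}
\rb=\int\big(Q(x)-Q(x+z)\big)\,d\mu(z),\qquad\pa_x\rb=\int\big(\rho(x+z)-\rho(x)\big)\,d\mu(z).
\end{equation}

Choose $x_1<x_0$ with $\rho_0>0$ on $[x_1,x_0]$. Let $\xi(t)=X(t,x_1)$ and $\zeta(t)=Y(t,x_0)$, and set
\[P(t,x)=Q(t,x)-Q(0,x_0)=\int_x^{\zeta(t)}\rho(t,y)\,dy,\qquad b=\frac{\eps P}{\sqrt{1+t}}.\]
Along $\xi$, the function $P$ is initially positive and non-decreasing, so $\xi(t)<\zeta(t)$. By \eqref{eq:D} and \eqref{eq:deriv}, we have $\rho(t,\zeta(t))>0$, and $p(t,x)=0$ for $x\leq\zeta(t)$. Fix $\eps>0$ so small that $\eps C_2<\frac12$ and $\rho_0>b(0,\cdot)$ on $[x_1,x_0]$. We claim that
\begin{equation}\label{eq:barrier}
\rho(t,x)>b(t,x),\qquad\xi(t)\leq x\leq\zeta(t),\quad0\leq t<T_*.
\end{equation}

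Suppose not. Let $t>0$ be the first time at which $\rho=b$ at some $x\in[\xi(t),\zeta(t)]$. Since $\rho>0=b$ at $\zeta(t)$, we have $x<\zeta(t)$ and $\rho=b>0$ at $(t,x)$. Characteristics do not cross, so the one through $(t,x)$ lies between $\xi$ and $\zeta$ at slightly earlier times. Hence $\dot\rho\leq\dot b$ at $(t,x)$.

At time $t$ we have $\rho\geq b$ on all of $[x,\infty)$, because $b\leq0$ to the right of $\zeta(t)$. By \eqref{eq:diff}, at the contact point
\[\pa_x\rb\geq\int\big(b(x+z)-b(x)\big)\,d\mu(z)=-\frac{\eps\,\rb}{\sqrt{1+t}}.\]
Since $p=0$ and $\rho=b$ there, \eqref{eq:dot} and \eqref{eq:decay} give
\[\dot\rho-\dot b\geq-\frac{\eps\rho\,\rb}{\sqrt{1+t}}+\frac{\rho}{2(1+t)}-\frac{\eps c\rho}{\sqrt{1+t}}\geq\frac\rho{1+t}\Big(\frac12-\eps C_2\Big)>0.\]
This contradiction proves \eqref{eq:barrier}.

Let $P_1=P(0,x_1)>0$. Along $\xi$, \eqref{eq:cstar} and \eqref{eq:barrier} give
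\[\dot P=c\rho\geq c_*\rho^2\geq\frac{c_*\eps^2P_1^2}{1+t}.\]
Since $P\leq m$, we conclude that $c_*\eps^2P_1^2\log(1+t)\leq m$ for all $t<T_*$. Thus $T_*<\infty$, and Lemma \ref{lem:mono}(b) completes the proof.
\end{proof}

\appendix

\section{Construction of local solutions}

We prove Proposition \ref{prop:lwp} by the usual iteration for hyperbolic systems. We use three standard estimates, valid for $s\geq1$; see \cite{KaPo} and \cite[Lemmas A.1--A.3]{HT}. With $\Lambda=(-\pa_x^2)^{1/2}$ and $\Phi\in C^{\lceil s\rceil}(\R)$,
\begin{align*}
\|gh\|_{\dot H^s}&\leq C\big(\|g\|_{L^\infty}\|h\|_{\dot H^s}+\|g\|_{\dot H^s}\|h\|_{L^\infty}\big),\\
\|\Phi(g)\|_{\dot H^s}&\leq C(\Phi,\|g\|_{L^\infty})\|g\|_{\dot H^s},\\
\|[\Lambda^s,b]\pa_xg\|_{L^2}&\leq C\big(\|\pa_xb\|_{L^\infty}\|g\|_{\dot H^s}+\|b\|_{\dot H^s}\|\pa_xg\|_{L^\infty}\big).
\end{align*}
We also use the linear theory of transport equations \cite[Chapter 3]{BCD}. For $b,h\in L^\infty(0,T;Z^k)$ and $g_0\in Z^k$, the equation $\pa_tg+b\,\pa_xg=h$ has a unique solution $g\in C([0,T];Z^k)$. The commutator estimate with $s=1$ and $s=k$ gives
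\begin{equation}\label{eq:linear}
\|g(t)\|_{Z^k}\leq\|g_0\|_{Z^k}+C\int_0^t\Big(\|\pa_xb\|_{L^\infty}\|g\|_{Z^k}+\|\pa_xg\|_{L^\infty}\|b\|_{Z^k}+\|h\|_{Z^k}\Big)\,dt'.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:lwp}]
\emph{A diagonal system.} Treat $W=(u,\psi,q)$ as independent unknowns, with initial value $W_0=(u_0,\psi_0,\rb_0)\in(Z^k)^3$. Define $\rho=U^{-1}\big((u-\psi)e^q\big)$ and $\lambda=u+\rho U'(\rho)e^{-q}$, and define $\A$ as before. Consider
\begin{equation}\label{eq:diag}
\pa_tu+\lambda\pa_xu=(u-\psi)\A,\qquad\pa_t\psi+u\pa_x\psi=0,\qquad\pa_tq+u\pa_xq=-\A.
\end{equation}
By \eqref{eq:D}, every smooth solution of \eqref{eq:main} solves \eqref{eq:diag} with $q=\rb$.

The operator $\mu\,\star$ is bounded on $L^\infty$ and on each $\dot H^s$. So, for $W$ in a bounded subset of $L^\infty$, the speeds and sources in \eqref{eq:diag} are Lipschitz functions of $W$ in the $L^\infty$ norm, and their $Z^k$ norms are at most $C(1+\|W\|_{Z^k})$.

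Start from $W^0=W_0$, and define $W^{n+1}$ by solving \eqref{eq:diag} with speeds and sources evaluated at $W^n$. By \eqref{eq:linear}, the iterates are bounded in $Z^k$ on an interval $[0,T]$ whose length depends only on a bound for $\|W_0\|_{Z^k}$. On this interval,
\[\|W^{n+1}(t)-W^n(t)\|_{L^\infty}\leq C\int_0^t\|W^n-W^{n-1}\|_{L^\infty}\,dt'.\]
The iterates therefore converge uniformly, and by interpolation so do their first derivatives. The limit solves \eqref{eq:diag} and is bounded in $Z^k$. By the linear theory it belongs to $C([0,T];Z^k)$. The same difference estimate gives uniqueness.

\emph{Return to \eqref{eq:main}.} Apply $D$ to $U(\rho)=(u-\psi)e^q$. The terms with $\A$ cancel, and we get $U'(\rho)D\rho=-\rho U'(\rho)\pa_xu$. Thus $\rho$ solves the continuity equation. Hence $\rho\geq0$, its mass is $m$, and $\rho\in C([0,T];L^1)$. By \eqref{eq:rb} we then have $D\rb=-\A=Dq$, so $q=\rb$ and \eqref{eq:main} holds.

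\emph{Continuation.} Suppose that $T_*<\infty$ and that $v$ is bounded. Then $\rho$ and $p$ are bounded by \eqref{eq:D} and \eqref{eq:deriv}. So are $\psi$, $\rb$, $\pa_x\rb$ and $u=\psi+\theta$. Thus $W$ and $\pa_xW$ are bounded on $[0,T_*)\times\R$. By \eqref{eq:linear} and Gr\"onwall's inequality, $W$ is bounded in $Z^k$. The solution then extends beyond $T_*$, a contradiction.
\end{proof}

\end{document}
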